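# A short proof of Street's theorem on multi-parameter Carnot–Carathéodory balls

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Street's ball-box and scaling theorem for multi-parameter Carnot–Carathéodory balls, and of the uniform Frobenius theorem behind it. One linear matrix ODE gives a formula for all the vector fields in exponential coordinates, whether or not they are linearly independent. Injectivity of the coordinates follows by lifting a single radial path. The radii are explicit and involve no derivatives of the structure coefficients.

## 1. Introduction

### Previous results

Nagel, Stein and Wainger [NSW] proved the ball-box theorem and the volume estimate for one-parameter balls. Their constants depend on a lower bound for a determinant of the vector fields. Tao and Wright [TW, §4] introduced an ODE method and treated weakly comparable radii. Street [St11] removed the determinant bound and the spanning assumption, and so obtained the multi-parameter theorem stated below as Theorem 1.

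Street's proof has four substantial components.

1. Derivative estimates for minors and their quotients reduce the problem to linearly independent fields.
2. The pulled-back frame is constructed from a singular Riccati equation, $\partial_s(sA)=-A^2-CA-C$, which needs its own existence, uniqueness and $C^m$ theory.
3. A continuation argument identifies the solution of this equation with the pullback.
4. A uniform inverse function theorem for the flows of the pulled-back fields leads to injectivity.

Montanari and Morbidelli [MM] extended the ball-box part to $C^1$ fields with $C^1$ structure coefficients. Stovall and Street [SS] proved a diffeomorphism-invariant version. Their proof again passes through the singular ODE, a quantitative inverse function theorem, and a reduction to independent fields. Sharp Zygmund regularity in other coordinates, and versions for rougher data, appear in [St21, SY, Ya]. Those refinements are not the subject of this paper.

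### What is new

We prove Street's theorem in full without any of the four components.

- The first three are replaced by formula (5) below,
$$Y=\Big(\int_0^1G_J(t)\,dt\Big)^{-1}G(1),$$
where the rectangular matrix $G$ solves a regular linear ODE. Linear dependence among the fields affects only its initial value. Cramer's rule is used once, at the centre of the ball, and no determinant is differentiated.
- The fourth is replaced by the observation that injectivity needs to be checked only over the centre of the ball.

The argument also gives more. The ball inclusions, the injectivity radius and the Jacobian bounds require only *bounded* structure coefficients. For these conclusions [St11] uses two derivatives of the coefficients and [MM] uses one.

Several ingredients are classical. Transporting an involutive family along a flow by a linear ODE goes back to Hermann [He] and Lobry [Lo]. Formula (5) extends the expression $\operatorname{ad}_u/(1-e^{-\operatorname{ad}_u})$ for invariant fields in canonical coordinates on a Lie group; see [Ch]. Path lifting is used in [NSW, MM]. The link between injectivity and the absence of short periodic orbits (cf. [Yo]) is due to Tao and Wright. To my knowledge, the proof obtained by combining them as below is new.

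We use only linear algebra, the ordinary inverse function theorem, and textbook ODE theory: Gronwall's inequality, uniqueness, differentiable dependence on parameters, and the Peano–Carathéodory theorem. The last says that if $Y$ is continuous and $a$ is bounded and measurable, then $\theta'=Y(\theta)a$ has local solutions, which continue as long as they stay in a compact subset of the domain.

## 2. Statements

Let $\Omega\subset\mathbb R^n$ be open. We identify a list $Z=(Z_1,\dots,Z_q)$ of $C^1$ vector fields on $\Omega$ with the $n\times q$ matrix having these columns.

For a matrix $Q$, let $Q_J$ be the submatrix of columns indexed by $J$, let $\|Q\|$ be the operator norm, and let $\det_rQ$ be the vector of all $r\times r$ minors. If $Q$ has $r$ columns, then $|\det_rQ|^2=\det(Q^\top Q)$ by the Cauchy–Binet formula. Write $U_\eta=\{u\in\mathbb R^r:|u|<\eta\}$.

A *$Z$-path with control* $a\in L^\infty([0,1];\mathbb R^q)$ is an absolutely continuous curve $\gamma:[0,1]\to\Omega$ with $\gamma'=Z(\gamma)a$ almost everywhere. It is determined by $a$ and $\gamma(0)$. Let $B_Z(x,s)$ be the set of endpoints of $Z$-paths from $x$ with $\|a\|_\infty<s$.

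Derivatives along fields are taken along their flows: $Z_if(y)=\frac{d}{dt}\big|_{t=0}f(e^{tZ_i}y)$. For a word $\alpha$ in the indices, $Z^\alpha$ is the corresponding iterated derivative.

### Street's theorem

Let $X_1,\dots,X_q$ be $C^1$ vector fields on $\Omega$ with degrees $d_j\in[0,\infty)^\nu$, where $0<d_-\le|d_j|_1\le d_+$. For $\delta\in[0,1]^\nu$, put
$$\delta^dX=(\delta^{d_1}X_1,\dots,\delta^{d_q}X_q),\qquad B(x,\delta)=B_{\delta^dX}(x,1).$$
Fix $E\subset\Omega$, $\xi\in(0,1]^\nu$, and any set $\mathcal A$ of nonzero $\delta$ with $0\le\delta\le\xi$ coordinatewise. Assume the following for all $x\in E$ and $\delta\in\mathcal A$.

- Every control with $\|a\|_\infty<1$ has a $\xi^dX$-path starting at $x$.
- With $Z=\delta^dX$, we have $[Z_i,Z_j]=\sum_kc_{ij}^kZ_k$ on $B(x,\delta)$. The coefficients may depend on $x$ and $\delta$.
- The quantity
$$M_m=\sup_{x,j}\|X_j\|_{C^m(B(x,\xi))}+\sup_{x,\delta,i,j,k}\ \sum_{|\alpha|\le m}\|Z^\alpha c_{ij}^k\|_{C^0(B(x,\delta))}$$
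is finite for $m=2$. Finiteness includes existence and continuity of the derivatives.

A constant is *admissible* if it depends only on $n,q,\nu,d_\pm$ and an upper bound for $M_2$. The symbols $\lesssim$ and $\approx$ refer to admissible constants. In $\lesssim_m$, the constant may also depend on $m$ and an upper bound for $M_m$, which is then assumed finite.

Given $x$ and $\delta$, put $Z=\delta^dX$ and $r=\operatorname{rank}Z(x)$. Choose a set $J$ of $r$ columns containing an $r\times r$ minor of $Z(x)$ of largest absolute value. Define
$$\Phi(u)=e^{u\cdot Z_J}x.$$
For $0<\tau\le1$, abbreviate $B(\tau)=B(x,\tau\delta)$. Let $B_J(\tau)$ be the same ball formed using only the fields indexed by $J$. Let $\widetilde B_J(\tau)$ be the part of $B_J(\tau)$ reached by constant controls of norm less than $1$.

**Theorem 1** (Street [St11, Theorem 5.3]). *There are admissible constants $\eta_1>\eta_2>0$ and $\xi_1>\xi_2>\xi_3>\xi_4>0$ such that the following hold for all $x\in E$ and $\delta\in\mathcal A$.*

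1. *We have*
$$\begin{aligned}
B(\xi_4)&\subset B_J(\xi_3)\subset\Phi(U_{\eta_2})\subset\widetilde B_J(\xi_2)\subset B_J(\xi_2)\subset B(\xi_2)\\
&\subset B_J(\xi_1)\subset\Phi(U_{\eta_1})\subset\widetilde B_J(1)\subset B_J(1)\subset B(1).
\end{aligned}$$
2. *On $U_{\eta_1}$, the map $\Phi$ is injective and $|\det_rD\Phi|\approx|\det_rZ(x)|$.*
3. *The pullbacks $Y_j=\Phi^*Z_j$, $1\le j\le q$, satisfy $\|Y_j\|_{C^m(U_{\eta_1})}\lesssim_m1$. Moreover, $\|Y_J-I\|\le\frac12$ on $U_{\eta_1}$.*
4. *$\operatorname{Vol}B(\xi_2)\approx|\det_rZ(x)|$.*
5. *There is $\phi\in C_0^2(B(1))$ with $\phi=1$ on $B(\xi_4)$ and*
$$|X^\alpha\phi|\lesssim_{\max(|\alpha|-1,0)}\delta^{-d(\alpha)},\qquad d(\alpha)=\sum_ld_{\alpha_l}.$$

Volume and $C_0^2$ refer to the leaf through $x$, whose manifold structure we recover in §4. The bound in item 5 is vacuous when $\delta^{d(\alpha)}=0$.

In [St11], $\widetilde B$ is defined with $|a|\le1$. The inclusion $\widetilde B\subset B$ asserted there requires $|a|<1$, as the single field $\partial_x$ shows, so we use the strict inequality.

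### The uniform Frobenius theorem

Theorem 1 will follow from a statement about one list of fields at one point.

**Theorem 2.** *Let $Z=(Z_1,\dots,Z_q)$ be $C^1$ vector fields on $\Omega$. Let $x\in\Omega$, $r=\operatorname{rank}Z(x)\ge1$ and $J=\{1,\dots,r\}$. Suppose that $\Phi(u)=e^{u\cdot Z_J}x$ exists for $u\in U_\rho$, and that the following hold for some $K,L\ge1$.*

**(H1)** *$Z(x)=Z_J(x)R$ for an $r\times q$ matrix $R$ with $\|R\|\le K$.*

**(H2)** *On $\Phi(U_\rho)$ we have $[Z_i,Z_j]=\sum_{k=1}^qc_{ij}^kZ_k$ for $i\le r$ and $j\le q$, and*
$$\sum_{i\le r}\|DZ_i\|\le L,\qquad\sum_{i\le r}\|C_i\|\le L,\qquad\text{where }(C_i)_{kj}=c_{ij}^k.$$

*Put $\eta_0=\min\{\rho,\,1/(6KL)\}$. Then:*

**(a)** *$\Phi$ is a $C^1$ immersion on $U_{\eta_0}$, and there*
$$2^{-r}|\det\nolimits_rZ_J(x)|\le|\det\nolimits_rD\Phi|\le2^r|\det\nolimits_rZ_J(x)|.$$

**(b)** *There is a unique continuous $r\times q$ matrix $Y$ on $U_{\eta_0}$ with $D\Phi\,Y=Z\circ\Phi$. It satisfies $\|Y_J-I\|\le\frac12$ and $\|Y\|\le2K$.*

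**(c)** *If $|v|+2Ks\le\eta_0$, then $B_Z(\Phi(v),s)\subset\Phi(v+U_{2Ks})$.*

**(d)** *$\Phi$ is injective on $U_{\eta_0/3}$.*

**(e)** *Let $m\ge1$. Suppose that for $|\alpha|\le m$ the functions $(Z_J^\alpha c_{ij}^k)\circ\Phi$ exist, are continuous, and are bounded by $M$ on $U_{\eta_0}$. Then $\|Y\|_{C^m(U_{\eta_0})}$ is bounded in terms of $m,q,K,M$ alone, and $\Phi$ is $C^2$ on $U_{\eta_0}$.*

## 3. Proof of Theorem 2

### Step 1. The linear equation: (a) and (b)

Put $T=Z_J(x)$. By (H1), $T$ is injective and $R_J=I$. The map $\Phi$ is $C^1$ by differentiable dependence on parameters.

Fix $u\in U_{\eta_0}$. Let $V=u\cdot Z_J$, and let $\gamma(t)=\Phi(tu)$, $0\le t\le1$, be its integral curve from $x$. Define the invertible $n\times n$ matrix $F(t)=F(t,u)$ by
$$F'=DV(\gamma)F,\qquad F(0)=I.$$
Since $(F^{-1})'=-F^{-1}DV(\gamma)$, the product rule gives
$$\big(F^{-1}Z_j(\gamma)\big)'=F^{-1}[V,Z_j](\gamma).\tag{1}$$
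Hence $W=F^{-1}Z(\gamma)$ satisfies $W'=W\Gamma$ and $W(0)=TR$, where
$$\Gamma(t,u)=\sum_{i\le r}u_i\,C_i(\Phi(tu)),\qquad\|\Gamma\|\le\frac1{6K}.$$

If a row vector $\lambda$ satisfies $\lambda T=0$, then $\lambda W(0)=0$ and $|(\lambda W)'|\le|\lambda W|$. So $\lambda W\equiv0$ by Gronwall's inequality. Thus the columns of $W$ stay in the range of $T$, and $W=TG$ for a unique $r\times q$ matrix $G(t)=G(t,u)$. Like $W$, it is continuous in $(t,u)$ and $C^1$ in $t$. Cancelling $T$ gives
$$G'=G\Gamma,\qquad G(0)=R.\tag{2}$$

The matrix $S(t)=D_u[\Phi(tu)]$ solves the variational equation
$$S'=DV(\gamma)S+Z_J(\gamma),\qquad S(0)=0.$$
Therefore $(F^{-1}S)'=W_J=TG_J$. We have obtained the two factorizations
$$Z(\Phi(tu))=F(t)\,T\,G(t),\qquad D\Phi(u)=F(1)\,T\,H,\qquad H:=\int_0^1G_J(t)\,dt.\tag{3}$$

The matrix $T$ may be arbitrarily ill-conditioned, but the other factors are close to their initial values. Indeed, Gronwall's inequality and $K\ge1$ give
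$$\|F(t)-I\|\le e^{1/6}-1<\tfrac15,\qquad\|G(t)-R\|\le K\big(e^{1/(6K)}-1\big)\le e^{1/6}-1<\tfrac15.\tag{4}$$
Since $R_J=I$, it follows that $\|H-I\|\le\frac15$ and $\|H^{-1}\|\le\frac54$.

Each of $F(1)$ and $H$ thus changes $r$-dimensional volumes by a factor between $(4/5)^r$ and $(6/5)^r$. By (3), this proves (a).

Also by (3), the unique solution of $D\Phi\,Y=Z\circ\Phi$ is
$$\boxed{\,Y(u)=H^{-1}G(1).\,}\tag{5}$$
It is continuous, and
$$\|Y_J-I\|=\|H^{-1}(G_J(1)-H)\|\le\tfrac54\cdot\tfrac25=\tfrac12,\qquad\|Y\|\le\tfrac54\big(K+\tfrac15\big)\le2K.$$
This proves (b). In particular, $\|Y_J\|\le2$ and $\|Y_J^{-1}\|\le2$.

### Step 2. Lifting paths: (c) and (d)

Given a control $a$, put $\ell=2K\|a\|_\infty$. If $a$ has components only in $J$, we may take $\ell=2\|a\|_\infty$ instead. Suppose $|v|+\ell<\eta_0$. Solutions of
$$\theta'=Y(\theta)a,\qquad\theta(0)=v,$$
have speed at most $\ell$. So one exists on all of $[0,1]$ and satisfies $|\theta-v|\le\ell$. By (b), $\Phi\circ\theta$ is a $Z$-path from $\Phi(v)$ with control $a$, and there is only one such path. We call $\theta$ a *lift* of that path. This proves (c).

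For (d), we first show that
$$u\in U_{\eta_0}\ \text{ and }\ \Phi(u)=x\quad\Longrightarrow\quad u=0.\tag{6}$$
Since $[V,V]=0$, equation (1) shows that $F^{-1}V(\gamma)$ is constant. That is, $\gamma'(t)=F(t)Tu$. Integrating and using (4), we get
$$|\Phi(u)-x-Tu|\le\tfrac15|Tu|.$$
If $\Phi(u)=x$, this forces $Tu=0$, and so $u=0$.

Now suppose $\Phi(u)=\Phi(v)$ with $u,v\in U_{\eta_0/3}$. The path $t\mapsto\Phi((1-t)u)$ runs from $\Phi(v)$ to $x$ with constant control $(-u,0)$. Since $|v|+2|u|<\eta_0$, it has a lift $\theta$ starting at $v$. By (6), $\theta(1)=0$.

The set of $t\in[0,1]$ with $\theta(t)=(1-t)u$ is closed and contains $1$. It is also open, because the two curves have the same composition with $\Phi$ and an immersion is locally injective. Hence it contains $0$, which says $v=u$. This proves (d).

### Step 3. Regularity: (e)

Let $f$ be a function on $\Phi(U_{\eta_0})$ such that $f\circ\Phi$ and $(Z_if)\circ\Phi$, $i\le r$, exist and are continuous. We claim that $f\circ\Phi$ is $C^1$ and
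$$D(f\circ\Phi)=\big((Z_1f,\dots,Z_rf)\circ\Phi\big)\,Y_J^{-1}.\tag{7}$$

For $f\in C^1(\Omega)$ this is the chain rule. In general, fix $v$, put $y=\Phi(v)$, and consider the $C^1$ map
$$\Psi(s)=e^{s_rZ_r}\cdots e^{s_1Z_1}y$$
for small $s\in\mathbb R^r$. Lift its $r$ arcs successively, starting at $v$. The lifts stay within $2\sum|s_i|$ of $v$ and end at a point $h(s)$ with $\Phi(h(s))=\Psi(s)$.

The immersion $\Phi$ has a $C^1$ left inverse $\pi$ near $v$. Hence $h=\pi\circ\Psi$ is $C^1$ with $Dh(0)=Y_J(v)$, and is a local diffeomorphism. The mean value theorem on each arc gives
$$(f\circ\Phi)(h(s))=f(y)+\sum_is_i\,Z_if(y)+o(|s|).$$
This proves (7) at $v$. Its right side is continuous, so the claim follows.

We now show by induction that $Y$ is bounded in $C^p(U_{\eta_0})$ for $0\le p\le m$, with bounds depending only on $m,q,K,M$. The case $p=0$ is (b).

Suppose $Y$ is bounded in $C^{p-1}$. Then so is $Y_J^{-1}$. Starting with $|\alpha|=p$ and descending, (7) shows that $(Z_J^\alpha c_{ij}^k)\circ\Phi$ is bounded in $C^{p-|\alpha|}$. In particular, $C_i\circ\Phi$ is bounded in $C^p$. Since $|u|\le1$, the matrix $\Gamma(t,u)$ has bounded continuous $u$-derivatives up to order $p$.

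The solution $G$ of (2) is therefore $C^p$ in $u$. For $0<|\beta|\le p$, we have $\partial_u^\beta G(0)=0$ and
$$(\partial_u^\beta G)'=(\partial_u^\beta G)\,\Gamma+\sum_{\kappa<\beta}\binom\beta\kappa(\partial_u^\kappa G)\,\partial_u^{\beta-\kappa}\Gamma.$$
Gronwall's inequality bounds these derivatives successively. By (5) and $\|H^{-1}\|\le\frac54$, the matrix $Y$ is bounded in $C^p$. This completes the induction.

Finally, $D\Phi=(Z_J\circ\Phi)Y_J^{-1}$ is $C^1$, so $\Phi$ is $C^2$. ∎

## 4. Proof of Theorem 1

Fix $x$ and $\delta$, and let $Z=\delta^dX$. If $r=0$, all the balls equal $\{x\}$ and the assertions are trivial, with the usual conventions in dimension zero. Otherwise, reorder the fields so that $J=\{1,\dots,r\}$.

**The chart.** Write $Z(x)=Z_J(x)R$. Apply Cramer's rule in the rows of the largest minor. Each entry of $R$ is zero or, up to sign, a minor of $Z(x)$ divided by the largest minor. So the entries have absolute value at most $1$, and (H1) holds with $K=q$.

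The map $\Phi$ exists on $U_1$, and $\Phi(U_1)\subset B(x,\delta)\subset B(x,\xi)$. Since $\delta^{d_j}\le1$, (H2) holds with $\rho=1$ and an admissible $L$. Set
$$\eta_1=\eta_0/3=1/(18qL).$$
The choice of $J$ gives $|\det_rZ_J(x)|\approx|\det_rZ(x)|$. Items 2 and 3 now follow from Theorem 2.

**The inclusions.** For $0<\tau\le1$ we have $(\tau\delta)^{d_j}X_j=\tau^{|d_j|_1}Z_j$ and $\tau^{d_+}\le\tau^{|d_j|_1}\le\tau^{d_-}$. Directly from the definitions,
$$\Phi(U_{\tau^{d_+}})\subset\widetilde B_J(\tau)\subset B_J(\tau)\subset B(\tau)\subset B_Z(x,\tau^{d_-}).\tag{8}$$
Put $g(\eta)=(\eta/(2q))^{1/d_-}$. By (8) and Theorem 2(c),
$$B(g(\eta))\subset\Phi(U_\eta)\qquad(0<\eta\le\eta_1).\tag{9}$$
Define
$$\xi_1=g(\eta_1),\qquad\xi_{k+1}=g(\xi_k^{d_+})\quad(k=1,2,3),\qquad\eta_2=\xi_2^{d_+}.$$
The $\xi_k$ decrease strictly, and $\xi_k^{d_+}\le\eta_1/2$. By (9), we have $B(\xi_1)\subset\Phi(U_{\eta_1})$ and $B(\xi_{k+1})\subset\Phi(U_{\xi_k^{d_+}})$. Together with (8), these give every inclusion in item 1.

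**The leaf.** This paragraph only recovers the classical manifold structure to which items 4 and 5 refer. Give $B(1)$ the control distance $\inf\{s:z\in B_Z(y,s)\}$. Concatenating paths shows that each $B(\tau)$ contains a ball $B_Z(y,s)$ around each of its points $y$. Also, $Z(y)\ne0$ on $B(1)$, since a $Z$-path through a zero of $Z$ is constant.

Theorem 2 therefore applies at each $y\in B(1)$, with some choice of columns and a small $\rho$. It gives an injective $C^2$ immersion $\Phi_y$ of a small ball into $B(1)$, with tangent spaces spanned by $Z$. This map is open by (c). It is continuous because it sends the segment from $v$ to $v'$ to a $Z$-path whose control $(Y_J^{-1}(v'-v),0)$ has norm at most $2|v'-v|$.

The transition maps are $C^2$, since $C^2$ immersions have local $C^2$ left inverses. Thus $B(1)$ is a connected, injectively immersed $C^2$ integral manifold of dimension $r$. It is the open piece of the leaf in the statement, and $\Phi|_{U_{\eta_1}}$ is a chart on it.

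**The volume.** We have $\Phi(U_{\eta_2})\subset B(\xi_2)\subset\Phi(U_{\eta_1})$. For $i=1,2$, item 2 gives
$$\operatorname{Vol}\Phi(U_{\eta_i})=\int_{U_{\eta_i}}|\det\nolimits_rD\Phi|\,du\approx|\det\nolimits_rZ(x)|.$$
This proves item 4.

**The cutoff.** Fix $\psi_0\in C_0^\infty(U_1)$ equal to $1$ on $U_{1/2}$, and put $\psi(u)=\psi_0(u/\eta_1)$. Define $\phi=\psi\circ\Phi^{-1}$ on $\Phi(U_{\eta_1})$ and $\phi=0$ elsewhere. Then $\phi\in C_0^2(B(1))$, and $\phi=1$ on $B(\xi_4)\subset\Phi(U_{\eta_2})$. In the chart,
$$\delta^{d(\alpha)}X^\alpha\phi=Z^\alpha\phi=(Y^\alpha\psi)\circ\Phi^{-1}$$
whenever $\delta^{d(\alpha)}\neq0$. The right side involves at most $\max(|\alpha|-1,0)$ derivatives of $Y$. So item 3 gives item 5. ∎

The volume and doubling estimates of [St11, Corollary 5.4] follow at once. If $\delta/\xi_2$ and $2\delta/\xi_2$ lie in $\mathcal A$, apply item 4 at these two radii. Rescaling $\delta$ by an admissible scalar changes each minor by an admissible factor, so
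$$\operatorname{Vol}B(x,2\delta)\approx|\det\nolimits_r\delta^dX(x)|\approx\operatorname{Vol}B(x,\delta).$$

## 5. Complement: Street's unit-scale hypotheses

This section is not needed for Theorem 1. It shows that the intermediate Theorems 3.1 and 4.1 of [St11] also follow under their exact hypotheses.

Those theorems have scalar degrees and use a ball of scalar radius $\xi\le1$ generated by $Z_J$. The chosen minor need only be at least $\zeta$ times the largest one. Apply Theorem 2 with $\rho=\xi^{d_+}$ and $K=q/\zeta$, and repeat §4 with $2K$ in place of $2q$.

One refinement remains. For $m\ge2$, Theorem 4.1 of [St11] assumes $m$ derivatives of $c_{ij}^k$ when $i,j\le r$, but only $m-1$ derivatives otherwise. We check that (e) still holds.

By (e) with $m-1$ in place of $m$, the map $\Phi$ is $C^2$ and $Y$ is bounded in $C^{m-1}$. By (7), $\widehat C_i=C_i\circ\Phi$ is bounded in $C^{m-1}$, and $(\widehat C_i)_J$ is bounded in $C^m$.

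Put $N=Y_J^{-1}Y$. Substituting $Y=Y_JN$ into the pulled-back relations $[Y_i,Y_j]=\sum_k(c_{ij}^k\circ\Phi)Y_k$ gives the derivative of $N$ along $Y_i$:
$$Y_i(N)=N\widehat C_i-N(\widehat C_i)_JN\qquad(i\le r).$$
The right side and $Y_J^{-1}$ are bounded in $C^{m-1}$, so $N$ is bounded in $C^m$.

By (3), $G(t,u)=G_J(t,u)N(tu)$. Hence (2) gives the linear equation
$$G_J'=G_J\,N(tu)\,\Gamma_J,\qquad G_J(0)=I,$$
whose coefficient is bounded in $C^m$. As in Step 3, $G_J$ is bounded in $C^m$ as a function of $u$. Therefore so are $G$ and, by (5), $Y$. ∎
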